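\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hsig}{\widehat\sigma}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\pen}{pen}

\theoremstyle{definition}
\newtheorem{aspt}{Assumption}
\renewcommand{\theaspt}{\Alph{aspt}}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Selective inference for quantile regression without randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
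Confidence intervals that condition on a selected model are usually kept short by holding out samples or by adding noise before selection.
We show that quantile regression needs neither device in a location or location--scale model with an unknown error distribution.
Given a penalized quantile fit and the signs of its residuals, the responses are exactly independent and truncated to intervals, in any dimension.
From the residual magnitudes we construct a closed-form pivot, and we bound its distance from the normal law conditionally on selection.
The bound covers the Lasso and the usual iterations for SCAD and MCP, with cross-validated tuning, run on the complete and unperturbed data.
It allows $p\gg n$, and the model size and the negative log-probability of the selection event may both be nearly $\sqrt n$.

Up to an arbitrarily small loss, the intervals attain the Fisher information that the check loss leaves unused.
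We prove that no conditionally valid interval does better in the worst case.
The same lower bound shows that if the error distribution may vary freely with the covariates, then intervals of uniformly root-$n$ length do not exist after non-randomized selection.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Quantile regression \citep{KB78} is often preceded by variable selection, and intervals that ignore this step can undercover badly.
Conditional selective inference asks instead for coverage given the selected model.
When selection has used all the data, little information may be left, and the intervals can be extremely long \citep{KL21}.
The accepted remedy is to weaken the selection step by holding out samples or by adding noise.

\citet{WPH} developed this remedy for quantile regression.
They add a Gaussian linear term to a smoothed $\ell_1$-penalized objective and construct an asymptotic pivot in fixed dimension.
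They leave open the treatment of the SCAD and MCP penalties, and of semiparametric and nonlinear models.
The added noise also has a price: the model is chosen less accurately, and two analysts with the same data obtain different models.

This paper asks when the noise is needed.
Our starting point is that the check loss sees most responses only through the signs of their residuals.
The magnitudes act as a holdout that is already present inside each observation.
In location and location--scale models they carry a fixed fraction of the information about the slopes.
The resulting pivot has four features:
\begin{enumerate}
\item selection is run on the complete data, and neither stage adds any randomness;
\item one formula serves for the Lasso, SCAD, MCP and cross-validation, and the selection event never has to be described;
\item the error distribution is unknown and needs no moments, and the dimension may far exceed the sample size;
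\item the length of the intervals can be brought arbitrarily close to the worst-case optimum, including the constant.
\end{enumerate}

\subsection{Penalized quantile regression}

We observe independent responses $y=(y_1,\dots,y_n)$ and a design $X\in\RR^{n\times p}$ with rows $x_i^\top$.
All probabilities are conditional on $X$.
Let $\mu_i$ be the $\tau$-th quantile of $y_i$, and let $\rho_\tau(u)=u\{\tau-1(u<0)\}$.
By a \emph{fit} we mean the solution of smallest Euclidean norm of
\begin{equation}
\label{eq:fit}
\underset{b\in\RR^p}{\operatorname{minimize}}\ \sum_{i\in T}\rho_\tau(y_i-x_i^\top b)+\pen(b).
\end{equation}
Here $T\subseteq[n]=\{1,\dots,n\}$ is a subsample, and $\pen$ is a closed convex penalty for which the minimum is attained.

A \emph{check-loss procedure} computes finitely many fits in sequence.
It may choose each subsample and penalty, and its final output, as a measurable function of the earlier fits and of the differences between their check losses on subsamples.
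Examples are the $\ell_1$-penalized estimator \citep{BC11}, the SCAD and MCP estimators computed by local linear approximation \citep{ZL08}, and any of these with the tuning parameter that minimizes the cross-validated check loss over a grid.

\subsection{Selective inference and a first example}

Suppose that $y_i\sim N(\mu_i,1)$ and $\tau=1/2$.
Let $\hmu$ be the fitted values of an $\ell_1$-penalized median regression, and let $r_i=y_i-\hmu_i$.
Moving a response without letting it reach the fit changes nothing.
So, given the fit and the signs, each nonzero $r_i$ is a normal variable truncated at zero.
Its mean is
\[
\pm\sqrt{2/\pi}+(1-2/\pi)(\mu_i-\hmu_i)+O\{(\mu_i-\hmu_i)^2\}.
\]
The magnitudes thus give fresh measurements of the error of the fit, including the error caused by selection.
For a selected contrast $\eta$ with $\sum_i\eta_i=0$, this suggests estimating $\eta^\top\mu$ by
\[
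\eta^\top\hmu+\frac{1}{1-2/\pi}\sum_{i:\,r_i\ne0}\eta_i\,(r_i-\bar r_{\operatorname{sign}(r_i)}),
\]
where $\bar r_+$ and $\bar r_-$ average the positive and the negative residuals.
The standard error is about $\|\eta\|/\sqrt{1-2/\pi}$.
It does not blow up when the data lie near the boundary of the selection event.

In general, let $f$ be the error density, centered at its $\tau$-th quantile.
Let $I$ be the Fisher information for that quantile in the location or location--scale family of $f$.
The information per observation splits into
\begin{equation}
\label{eq:split}
\kappa=\frac{f(0)^2}{\tau(1-\tau)}\quad\text{in the signs,}\qquad I_*=I-\kappa\quad\text{in the magnitudes.}
\end{equation}
Quantile regression uses only $\kappa$, so spending $I_*$ on inference costs the selection step nothing.
Table~\ref{tab} gives these values for normal errors.
In the location model $I_*>1/3$, so the magnitudes are worth more than a held-out third of the sample, even one that is analyzed efficiently.

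\begin{table}[h]
\centering
\small
\begin{tabular}{cccccc}
\hline
 & & \multicolumn{2}{c}{Location model} & \multicolumn{2}{c}{Location--scale model}\\
$\tau$ & $\kappa$ & $I_*$ & Length ratio & $I_*$ & Length ratio\\
\hline
0.1 & 0.342 & 0.658 & 0.42 & 0.207 & 0.74\\
0.5 & 0.637 & 0.363 & 0.76 & 0.363 & 0.76\\
0.7 & 0.576 & 0.424 & 0.67 & 0.303 & 0.80\\
\hline
\end{tabular}
\caption{\small Asymptotic constants for normal errors of unit variance.
Here $I=1$ in the location model and $I=\{1+\Phi^{-1}(\tau)^2/2\}^{-1}$ in the location--scale model.
The ratio $\{\kappa/(3I_*)\}^{1/2}$ compares our intervals, after selection on all the data, with quantile regression intervals from a held-out third.}
\label{tab}
\end{table}

\subsection{Non-randomized selective inference}

Our results are as follows.
\begin{enumerate}
\item In Section~\ref{sec:pivot} we partition the sample space into boxes.
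A check-loss procedure is constant on each box as long as its fits stay near a pilot fit.
This gives an exact product form for the selective distribution, and exact permutation tests.
\item Theorem~\ref{thm:main} is a conditional Berry--Esseen bound for our pivot.
It holds for every selection rule that is constant on the boxes, and it does not assume linear quantile functions.
Theorem~\ref{thm:sparse} verifies its conditions for high-dimensional check-loss procedures.
All nuisance quantities are estimated, and no remainder term is assumed to be small.
\item Theorem~\ref{thm:lower} is a matching lower bound for intervals that condition only on the selected model and sign.
It also identifies settings in which randomization cannot be avoided.
\end{enumerate}

These results do not contain those of \citet{WPH}, who allow an arbitrary conditional distribution and an arbitrarily misspecified fit.
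We assume a location or location--scale model and an accurate pilot.
Also, for a variable that affects the scale, our interval refers to a quantile level that differs from $\tau$ by a vanishing amount.
Corollary~\ref{cor:need} shows that some restriction on the model is necessary, and that the shift in level cannot be removed for all contrasts.

\section{Related work}

\subsection*{Selective inference without randomization.}
The polyhedral method of \citet{Lee16} conditions on the Lasso model in Gaussian regression.
\citet{TRTW18} justify it asymptotically in fixed dimension, and \citet{Tsu21} use a truncated Gaussian pivot after outlier removal by robust regression.
\citet{KL21} show that polyhedral intervals typically have infinite expected length.
The notion of leftover Fisher information is due to \citet{FST14}.
Simultaneous intervals \citep{Berk13} need no randomization, but they give unconditional coverage and widen with the number of candidate models.

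\subsection*{Randomized selective inference.}
Randomized selection was studied by \citet{TT18}, and \citet{KL20} bound the length of the resulting intervals.
\citet{Pan23} treats rare events for non-Gaussian data.
The closest work is \citet{WPH}, whose theory has fixed $p$ and covers selection events of probability $\exp\{-o(n^{1/3})\}$.
\citet{PPW26} allow general penalized M-estimators, again with added noise and fixed $p$, and \citet{YTZ26} consider distributed quantile regression.
See \citet{NPW26} for a review.

\subsection*{Quantile regression and truncated data.}
That a regression quantile is unchanged when responses move without crossing it was shown by \citet{KB78}, and \citet{PK97} used this for computation.
Our product formula is a relative of the Markov property of order statistics and of the blocks of \citet{Tuk47}.
Revealing one part of each observation and masking the rest is familiar from interactive multiple testing \citep{LF18}.
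After conditioning, our problem is a truncated regression with an unknown error law \citep{BCY83,LY92}, and the permutation test below is of the type used by \citet{EP99}.
Our estimator is a one-step correction, as in inference for prespecified high-dimensional coefficients \citep{ZZ14,BCK19}.
To our knowledge, residual magnitudes have not been used before as a substitute for randomization.

\section{Pivot using residual magnitudes}
\label{sec:pivot}

\subsection{Basics}

We assume that
\[
y_i=\mu_i+\sigma_i\varepsilon_i,\qquad i\in[n],
\]
where the $\varepsilon_i$ are i.i.d.\ with unknown distribution function $F$, and $F(0)=\tau$.
The vectors $\mu$ and $\sigma$ are deterministic.
In the \emph{location model}, $\sigma_i=1$ for all $i$.
In the \emph{location--scale model}, the $\sigma_i>0$ are unknown.
There we fix a second level $\tau'\in(\tau,1)$ and choose the units of $\varepsilon$ so that $F(1)=\tau'$.

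Inference starts from a \emph{pilot} $(\hmu,\hsig)$.
Let $\hmu$ be the fitted values of \eqref{eq:fit} with $T=[n]$ and a penalty that does not depend on $y$.
In the location model, put $\hsig_i=1$.
In the location--scale model, let $\hmu+\hsig$ be the fitted values of a second such fit, at level $\tau'$.
The pilot may use its own design, such as a spline basis.
Write $u_i=(y_i-\hmu_i)/\hsig_i$ for the standardized residuals.

Fix $w\ge0$, with $w<1$ in the location--scale model.
The \emph{windows} $W_1,\dots,W_K$ are
\[
(-\infty,-w),\ (w,\infty)\qquad\text{or}\qquad(-\infty,-w),\ (w,1),\ (1,\infty)
\]
in the two models, respectively.
Put $k_i=k$ if $\hsig_i>0$ and $u_i\in W_k$, and put $k_i=0$ otherwise.
Let $N_k=\{i:k_i=k\}$ and $n_k=|N_k|$.
Sums over $k$ run from $1$ to $K$.

\begin{aspt}
\label{A}
Near $0$ and near each finite endpoint of a window, $F$ has a Lipschitz density $f$.
We have $f(0)>0$, and in the location--scale model also $f(1)>0$.
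Each $\pi_k=\PP(\varepsilon\in W_k)$ is positive.
\end{aspt}

\subsection{The conditioning event}

The \emph{cell} of $y$ is the box
\[
\cC(y)=\big\{y'\in\RR^n:\ y_i'=y_i\ \text{ if }k_i=0,\quad y_i'\in\hmu_i+\hsig_iW_{k_i}\ \text{ if }k_i\ne0\big\}.
\]
We say that a fit $b$ \emph{lies in the band} if $|x_i^\top b-\hmu_i|\le w\hsig_i$ for all $i$ with $k_i\ne0$.

\begin{prop}
\label{prop:cell}
\begin{enumerate}[label=(\roman*)]
\item The pilot is constant on $\cC(y)$. Hence the cells partition $\RR^n$.
\item If all fits of a check-loss procedure at $y$ lie in the band, then the procedure runs identically at every point of $\cC(y)$.
\end{enumerate}
\end{prop}

Let $\cD$ be the $\sigma$-field of Borel sets that are unions of cells.
By part (ii), the event that a procedure selects a given model with all its fits in the band belongs to $\cD$.
So does any decision based on the pilot, the labels $k_i$ and the responses with $k_i=0$, even an informal one.

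\begin{prop}
\label{prop:product}
Given $\cD$, the responses with $k_i\ne0$ are independent.
Each has its original distribution restricted to the interval $\hmu_i+\hsig_iW_{k_i}$.
\end{prop}

This holds for every $n$ and $p$, and it uses only the independence of the responses.
It already gives exact tests of fully specified hypotheses.

\begin{cor}
\label{cor:perm}
Given $\cD$ and the unordered values $\{\varepsilon_i:k_i\ne0\}$, the arrangement of these values is uniform over the permutations that keep $y$ in its cell.
The resulting permutation test of a hypothesized $(\mu,\sigma)$ is valid in finite samples, conditionally on any event in $\cD$ of positive probability.
\end{cor}

\subsection{Our pivot}

For each window, choose a vector $g_k$ of twice continuously differentiable functions on $\RR$ with compact support, such as cubic B-splines.
Let $\EE_k$ and $\Cov_k$ refer to the law of $\varepsilon$ given $\varepsilon\in W_k$.
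Let $z(u)=1$ in the location model, and let $z(u)$ be the row vector $(1,u)$ in the location--scale model.
Define $m_k=\EE_kg_k$, $V_k=\Cov_k(g_k)$ and
\begin{equation}
\label{eq:D}
D_k=\EE_k[g_k'(\varepsilon)z(\varepsilon)]+\sum_{e}\pm\frac{f(e)}{\pi_k}\{g_k(e)-m_k\}z(e).
\end{equation}
The sum is over the finite endpoints $e$ of $W_k$, with a plus sign at a left endpoint and a minus sign at a right endpoint.
Lemma~\ref{lem:mom} shows that $D_k$ is the derivative of the truncated mean of $g_k$ with respect to location and scale.
Put
\[
J=\sum_k\pi_kD_k^\top V_k^{-1}D_k,\qquad v=(J^{-1})_{11}.
\]

\begin{aspt}
\label{B}
The matrices $V_k$ and $J$ are nonsingular.
\end{aspt}

Estimate $m_k$, $V_k$ and $\EE_k[g_k'z]$ by sample moments of $\{u_i:i\in N_k\}$.
Estimate $\pi_k$ by $n_k/n$, and $f(e)/\pi_k$ by
\[
\frac{n^{1/3}}{n_k}\,\#\{i\in N_k:|u_i-e|<n^{-1/3}\}.
\]
This gives $\widehat m_k$, $\widehat V_k$, $\widehat D_k$, $\widehat J$ and $\widehat v$.

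Let $\eta\in\RR^n$ be a $\cD$-measurable contrast.
Define $h\in\RR^n$ and $H>0$ by
\[
Hh_i=\eta_i\hsig_i-\frac1n\eta^\top\hsig,\qquad\|h\|=1.
\]
The \emph{leverage} of $\eta$ is $\lev(\eta)=\max_i|\eta_i\hsig_i|/H$.
It is observable, and it is at least $n^{-1/2}$.
With $e_j$ denoting the $j$-th coordinate vector, our estimator and pivot are
\begin{equation}
\label{eq:pivot}
\begin{gathered}
\widehat\theta=\eta^\top\hmu+H\,e_1^\top\widehat J^{-1}\sum_k\widehat D_k^\top\widehat V_k^{-1}S_k,
\qquad S_k=\sum_{i\in N_k}h_i\{g_k(u_i)-\widehat m_k\},\\
\operatorname{Pivot}(\theta)=\frac{\widehat\theta-\theta}{H\sqrt{\widehat v}}.
\end{gathered}
\end{equation}
If a quantity here is undefined, we set the pivot to zero.
The confidence interval is $\widehat\theta\pm z_{\alpha/2}H\sqrt{\widehat v}$, where $z_{\alpha/2}=\Phi^{-1}(1-\alpha/2)$.

The target of this interval is
\begin{equation}
\label{eq:target}
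\theta_n=\eta^\top(\mu-\bar\nu\sigma),\qquad\bar\nu=\frac1n\sum_{i=1}^n\frac{\mu_i-\hmu_i}{\hsig_i}.
\end{equation}

\begin{rem}
We have $\theta_n=\eta^\top\mu$ whenever $\eta^\top\sigma=0$.
In the location model this covers every slope in a model with an intercept.
In general, for small $\bar\nu$, the vector $\mu-\bar\nu\sigma$ consists of the conditional quantiles at the level $F(-\bar\nu)=\tau+O(|\bar\nu|)$.
The shift appears because the magnitudes do not reveal how the mass of $F$ is divided among the windows.
\end{rem}

\subsection{Link with randomized selection}

Consider the location model, with score $\phi=-f'/f$.
The quantile score, suitably scaled, is
\begin{equation}
\label{eq:sign}
\psi(\varepsilon)=\frac{f(0)}{\tau(1-\tau)}\{\tau-1(\varepsilon<0)\}=\EE[\phi(\varepsilon)\mid\operatorname{sign}\varepsilon],
\end{equation}
and it has variance $\kappa$.
Hence $(I/\kappa)\psi=\phi+\omega$, where $\omega$ is uncorrelated with $\phi$ and has variance $I\,I_*/\kappa$.
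This is the decomposition behind the test of \citet{Hau78}.
To first order, ordinary quantile regression is therefore a randomized version of maximum likelihood, in which the data supply the noise.

Our pivot recovers the information that this noise protects.
For a function $a$, write
\begin{equation}
\label{eq:Ia}
I_a=\int\frac{\{(af)'\}^2}{f}.
\end{equation}
In \eqref{eq:split}, $I$ is $I_a$ with $a\equiv1$ in the location model.
In the location--scale model it is the minimum of $I_a$ over $a(u)=1+cu$, $c\in\RR$.
The normalization $F(1)=\tau'$ is only a choice of units and does not affect $H\sqrt v$.
When $\tau'$ varies, we keep the units of $\varepsilon$ fixed.

\begin{prop}
\label{prop:info}
Let $f$ be positive and locally Lipschitz on $\RR$, with $\int(f')^2/f<\infty$.
In the location--scale model, suppose also that $\int u^2(f')^2/f<\infty$.
If $I_*>0$, then for every $\delta>0$ we can choose $w>0$, $\tau'$ and the functions $g_k$ so that Assumptions~\ref{A} and~\ref{B} hold and $1/v\ge I_*-\delta$.
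In the location model, $I_*=0$ if and only if $f$ is an asymmetric Laplace density with its kink at zero.
\end{prop}

\section{Asymptotic theory}
\label{sec:theory}

We measure the error of the pilot by
\[
\nu_{i1}=\frac{\mu_i-\hmu_i}{\hsig_i},\qquad\nu_{i2}=\frac{\sigma_i}{\hsig_i}-1,
\qquad\text{so that}\qquad u_i=\nu_{i1}+(1+\nu_{i2})\varepsilon_i.
\]
Let $\nu_i=\nu_{i1}$ in the location model and $\nu_i=(\nu_{i1},\nu_{i2})^\top$ in the location--scale model.
Put $\|\nu\|^2=\sum_i\|\nu_i\|^2$.

A single number $t\ge\log n$, with $n\ge2$, will bound the rarity of the selection event, the error of the pilot and the complexity of the choices made.
The constant $c_0>0$ below comes from Lemma~\ref{lem:mom} and depends only on $F$ and $w$.

\begin{aspt}
\label{C}
The event $\cA\in\cD$ has probability at least $e^{-t}$, and on $\cA$:
\begin{enumerate}[label=(\roman*)]
\item $\lev(\eta)\le\ell$;
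\item $\|\nu\|^2\le t$ and $\max_i\|\nu_i\|\le c_0$;
\item the pair $(\nu,h)$ is within $1/n$, in every coordinate, of a member of a deterministic set $\cN$ with at most $e^t$ elements.
\end{enumerate}
\end{aspt}

\begin{thm}
\label{thm:main}
Under Assumptions~\ref{A}, \ref{B} and~\ref{C}, let $\Delta_n=\ell t+n^{-1/3}\sqrt{t\log n}$. Then
\[
\sup_{x\in\RR}\Big|\PP\big[\operatorname{Pivot}(\theta_n)\le x\,\big|\,\cA\big]-\Phi(x)\Big|\le C\Delta_n,
\qquad
\PP\big[\,|\widehat v-v|\le C\Delta_n\,\big|\,\cA\big]\ge1-C\Delta_n,
\]
where $C$ depends only on $F$, $w$ and the functions $g_k$.
\end{thm}

Three comments are in order.
\begin{enumerate}
\item Since $\ell\ge n^{-1/2}$, we have $\Delta_n\to0$ whenever $\ell t\to0$.
For contrasts with $\ell$ of order $n^{-1/2}$, this allows every $t=o(\sqrt n)$.
\item The half-length of the interval is asymptotically $z_{\alpha/2}H\sqrt v$.
The factor $\sqrt v$ does not grow with the rarity of the event or with the number of candidate models.
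\item The theorem does not involve $p$ or a linear model.
It applies to a nonparametric pilot of complexity $t$ whose root mean squared error is at most $\sqrt{t/n}$, a rate that may be nearly as slow as $n^{-1/4}$.
\end{enumerate}

We next give primitive conditions for sparse linear models.
For $E\subseteq[p]$, let
\[
b^E\in\underset{b}{\operatorname{argmin}}\ \sum_{i=1}^n\EE\big[\rho_\tau(y_i-x_{i,E}^\top b)-\rho_\tau(y_i-\mu_i)\big],
\]
and let $b^{j\cdot E}$ be its entry for variable $j\in E$.
This is the fixed-design form of the target in \citet{WPH}.
The set $E$ need not contain the true support.
We use the contrast
\begin{equation}
\label{eq:eta}
\eta=\widehat\Sigma^{-1}X_E(X_E^\top\widehat\Sigma^{-1}X_E)^{-1}e_j,\qquad\widehat\Sigma=\operatorname{diag}(\hsig).
\end{equation}

\begin{aspt}
\label{D}
There are a constant $B$ and integers $s,q\ge1$ with the following properties.
\begin{enumerate}[label=(\roman*)]
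\item We have $|x_{ij}|\le B$, $B^{-1}\le\sigma_i\le B$ and $\mu=X\beta$.
In the location--scale model, also $\mu+\sigma=X\beta'$.
The vectors $\beta$ and $\beta'$ have at most $s$ nonzero entries.
\item All subsamples come from a fixed list of at most $B$ sets, which includes $[n]$.
For each $T$ in the list, $\|X_T\delta\|^2\ge n\|\delta\|^2/B$ whenever $\delta$ has at most $s+q$ nonzero entries.
Here $X_T$ consists of the rows in $T$.
\item The pilot and the check-loss procedure use the design $X$ and penalties $\sum_j\lambda_j|b_j|$ with $0\le\lambda_j\le B\sqrt{n\log(pn)}$.
\end{enumerate}
\end{aspt}

The weights used by the procedure may depend on its earlier fits.
Thus (iii) includes the iterations for SCAD and MCP, and cross-validation over tuning parameters up to the usual order.
There is no condition on the size of the nonzero coefficients.

\begin{thm}
\label{thm:sparse}
Let Assumptions~\ref{A}, \ref{B} and~\ref{D} hold with $w>0$.
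Fix $E$ with $|E|\le q$, an index $j\in E$, and $t\ge(s+q)\log(pn)$.
Let $\cA$ be an event of probability at least $e^{-t}$ that is determined by the pilot fits and the run of the procedure.
Suppose that on $\cA$:
\begin{enumerate}[label=(\roman*)]
\item every fit, including those of the pilot, has at most $q$ nonzero coefficients;
\item $E$ contains the support of some full-sample fit at level $\tau$;
\item the contrast \eqref{eq:eta} is defined and has leverage at most $\ell$.
\end{enumerate}
Then the conclusions of Theorem~\ref{thm:main} hold with $\theta_n$ replaced by $b^{j\cdot E}-\bar\nu\,\eta^\top\sigma$, and with $C$ depending also on $B$.
\end{thm}

Conditions (i)--(iii) can be checked from the output.
A typical $\cA$ is the event that they hold and that the procedure selects $E$.
If $t\ge2(s+q)\log(pn)$, the events of this kind that are too rare for the theorem have total probability at most $(p+1)^qe^{-t}\le e^{-t/2}$.

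The target is exactly $b^{j\cdot E}$ when $\sigma$ lies in the span of the selected columns other than $j$.
In the location model, this holds for every slope as soon as $E$ includes the intercept.
In general $|\bar\nu|=O(\sqrt{t/n})$, so the shift is negligible whenever $|\eta^\top\sigma|\sqrt{t/n}=o(H)$.

Our pivot conditions on much more than the selected model.
The last theorem shows that nothing is lost by this in the worst case.
Consider one covariate, with either half of the $x_i$ equal to $1$ and half equal to $-1$, or all of them equal to $1$.
Let
\begin{equation}
\label{eq:sub}
y_i=\varepsilon_i+\beta x_i\,a(\varepsilon_i),
\end{equation}
where $a$ is Lipschitz and $a(0)=1$.
For small $\beta$, the $\tau$-th quantile of $y_i$ is $\beta x_i$.
Let $\widehat\beta$ be the full-sample fit with penalty $\lambda\sqrt n|b|$, for a fixed $\lambda\ge0$.

\begin{thm}
\label{thm:lower}
Let $F$ have a continuous positive density near $0$.
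Suppose that the laws of $\varepsilon+\beta a(\varepsilon)$ are differentiable in quadratic mean at $\beta=0$, with Fisher information $I_a$.
Let $\operatorname{CI}_n$ be any sequence of intervals, which may depend on $F$, on $a$ and on auxiliary randomness.
Suppose that for some finite $L$ and every $\vartheta\in\RR$, under $\beta=\vartheta/\sqrt n$,
\begin{equation}
\label{eq:demand}
\liminf_n\ \PP\big[\beta\in\operatorname{CI}_n\ \text{and}\ \operatorname{length}(\operatorname{CI}_n)\le L/\sqrt n\ \big|\ \widehat\beta>0\big]\ge1-\alpha.
\end{equation}
Then $I_a>\kappa$ and $L\ge2z_{\alpha/2}/\sqrt{I_a-\kappa}$.
\end{thm}

\begin{cor}
\label{cor:need}
\begin{enumerate}[label=(\roman*)]
\item Let $f$ be as in Proposition~\ref{prop:info}, and take the balanced design.
Take $a\equiv1$ for the location model, and the minimizing $a(u)=1+cu$ for the location--scale model.
If $I_*>0$, the infimum of the values $L$ for which \eqref{eq:demand} can hold is $2z_{\alpha/2}/\sqrt{I_*}$, and our intervals approach it.
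If $I_*=0$, no finite $L$ is possible.
\item Let the errors be normal, and take either design.
For every finite $L$, there is a smooth, compactly supported $a$ for which \eqref{eq:demand} fails for all intervals.
\end{enumerate}
\end{cor}

With the balanced design, the models in (ii) have smooth conditional densities, and all their conditional quantiles are affine in $x$.
So uniformly root-$n$ intervals are impossible in the general linear quantile model unless the selection rule is changed, for instance by randomization.
With $x_i\equiv1$, the responses are i.i.d.\ with an unknown law, and $\beta$ is the intercept.
So the shift in \eqref{eq:target} cannot be removed for all contrasts, even in the location model.

\section{Discussion}

Whether selective inference for quantile regression needs randomization depends on the model.
If the shape of the error distribution may change freely with the covariates, the signs can exhaust the information about the quantile, and a device such as that of \citet{WPH} is needed.
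If the covariates act only through location and scale, the magnitudes retain the information $I-\kappa$, and a Wald interval recovers it after ordinary selection on the full data.

Several questions remain.
Our optimality statement concerns the worst case.
When a variable is selected with probability near one, its signs also contain usable information, which our pivot discards.
Procedures that consult fits far from the pilot need a wide band, and this reduces the information that is left.
We do not know whether the condition $t=o(\sqrt n)$ can be relaxed without lengthening the intervals.
Finally, our results are theoretical, and the choice of $w$ and of the functions $g_k$ in small samples needs numerical study.

\appendix

\section{Proofs for results in Section~\ref{sec:pivot}}

\subsection{Proof of Proposition~\ref{prop:cell}}

Let $b$ be a fit at $y$.
Suppose that for each $i$, either $y_i'=y_i$, or $y_i'$ and $y_i$ lie strictly on the same side of $x_i^\top b$.
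The check loss is affine on each half-line, so the objectives at $y$ and $y'$ differ by a constant in a neighborhood of $b$.
Thus $b$ is a local minimizer at $y'$, and by convexity a global one.
The two solution sets are convex and agree near $b$.
Hence $b$ has the smallest norm in both, and it is also the fit at $y'$.

No window contains $0$, and in the location--scale model none contains $1$.
The argument above therefore applies to each pilot fit and every $y'\in\cC(y)$.
The labels $k_i$ are then unchanged as well, so $\cC(y')=\cC(y)$.
This proves (i).

For (ii), let $k_i\ne0$.
Then $y_i$ and $y_i'$ lie strictly on the same side of the whole interval $[\hmu_i-w\hsig_i,\hmu_i+w\hsig_i]$.
So the argument applies to every fit in the band.
Moreover, $\rho_\tau(y_i'-x_i^\top b)-\rho_\tau(y_i-x_i^\top b)$ takes the same value for all $b$ in the band.
Differences of check losses between such fits are thus the same at $y$ and $y'$.
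Induction over the steps of the procedure completes the proof.\qed

\subsection{Proofs of Proposition~\ref{prop:product} and Corollary~\ref{cor:perm}}

For a bounded Borel function $G$, let $\bar G(y)$ be its mean under the product of the truncated laws on $\cC(y)$.
Put $\bar G(y)=0$ if one of the intervals has probability zero.
This function is Borel and constant on cells.
We must show that $\EE[1_{\cA}G]=\EE[1_{\cA}\bar G]$ for every $\cA\in\cD$.

Fix a value of the label vector $(k_i)$, and fix the responses with $k_i=0$.
Consider the set of values of the other responses that produce this label vector.
By Proposition~\ref{prop:cell}, it is a disjoint union of nonempty open boxes, and so there are countably many of them.
On each box $1_{\cA}$ is constant, and $G$ and $\bar G$ have the same integral under the product law.
Sum over the boxes, integrate over the fixed responses by Fubini's theorem, and sum over the label vectors.
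This proves the proposition.

The conditional law of $\{\varepsilon_i:k_i\ne0\}$ is therefore a permutation-invariant product measure restricted to a box.
The corollary follows.\qed

\subsection{Proof of Proposition~\ref{prop:info}}

Let $\phi_1=-f'/f$ and $\phi_2=-(uf)'/f$.
Let $\phi$ be $\phi_1$ or $(\phi_1,\phi_2)^\top$, according to the model.
The function $f$ is integrable with an integrable derivative, so it vanishes at infinity.
The same holds for $uf$ in the location--scale model.
Integration by parts in \eqref{eq:D} then gives $D_k=\Cov_k(g_k,\phi)$.
So $D_k^\top V_k^{-1}D_k$ is the covariance of the linear projection of $\phi$ on $g_k$ within $W_k$.
Smooth compactly supported functions are dense in $L^2$.
Hence $J$ can be made arbitrarily close to $\sum_k\pi_k\Cov_k(\phi)$, with each $V_k$ nonsingular.

As $w\downarrow0$ and $\tau'\uparrow1$, this sum converges by dominated convergence to
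\[
\EE\big[\Cov(\phi\mid\operatorname{sign}\varepsilon)\big]=\EE[\phi\phi^\top]-\kappa\,e_1e_1^\top.
\]
Here we used \eqref{eq:sign} and $\EE[\phi_2\mid\operatorname{sign}\varepsilon]=0$.
In the location model the limit is $I_*$.
In the location--scale model its lower right entry is positive, and its Schur complement is $\min_c\EE(\phi_1+c\phi_2)^2-\kappa=I_*$.
So the limit is nonsingular when $I_*>0$, and $1/v$ can be made arbitrarily close to $I_*$.

In the location model, $I_*=0$ exactly when $\phi_1$ is constant on each half-line.
This means that $\log f$ is affine on each half-line.\qed

\section{Supporting results for Section~\ref{sec:theory}}

From now on, $C$ and the constants in $O(\cdot)$ depend only on $F$, $w$, the functions $g_k$ and, under Assumption~\ref{D}, on $B$.
Theorems~\ref{thm:main} and~\ref{thm:sparse} are trivial unless $\Delta_n$ is below a small constant, so we assume that it is.
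Then $n$ is large, and $t/\sqrt n\le\ell t\le\Delta_n$ is small.

\subsection{Truncated moments}

\begin{lem}
\label{lem:mom}
There is $c_0\in(0,1/2]$ with the following property.
Let $\nu=(\nu_1,\nu_2)^\top$ be deterministic with $\|\nu\|\le c_0$; in the location model take $\nu_2=0$ and identify $\nu$ with $\nu_1$.
Put $u=\nu_1+(1+\nu_2)\varepsilon$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\PP(u\in W_k)=\pi_k+O(\|\nu\|)$, and this probability is at least $\pi_k/2$;
\item $\EE[G(u)\mid u\in W_k]=\EE_kG+O(\|\nu\|)$ for $G=g_k$, $g_kg_k^\top$ and $g_k'z$;
\item $\EE[g_k(u)\mid u\in W_k]=m_k+D_k\nu+O(\|\nu\|^2)$;
\item for each finite endpoint $e$ of $W_k$ and $0<\delta\le c_0$,
\[
\PP(|u-e|<\delta\mid u\in W_k)=\delta\{f(e)/\pi_k+O(\delta+\|\nu\|)\},\qquad\PP(|u-e|\le\delta)=O(\delta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
An endpoint $e$ for $u$ corresponds to the point
\[
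\frac{e-\nu_1}{1+\nu_2}=e-z(e)\nu+O(\|\nu\|^2)
\]
for $\varepsilon$.
Choose $c_0$ so small that these points, together with their $2c_0$-neighborhoods, stay where $f$ is Lipschitz.
After decreasing $c_0$ if necessary, (i) and (iv) follow.
Each $G$ in (ii) is Lipschitz with compact support, so $G(u)-G(\varepsilon)=O(\|\nu\|)$ uniformly in $\varepsilon$.
The events $\{u\in W_k\}$ and $\{\varepsilon\in W_k\}$ differ by a set of probability $O(\|\nu\|)$, and this gives (ii).

For (iii), let $G=g_k-m_k$.
Since $g_k$ has compact support,
\[
G(u)=G(\varepsilon)+g_k'(\varepsilon)z(\varepsilon)\nu+O(\|\nu\|^2)
\]
uniformly in $\varepsilon$.
The integral of this expression over $\{\varepsilon\in W_k\}$ is $\pi_k\EE_k[g_k'z]\nu+O(\|\nu\|^2)$.
Changing the domain to $\{u\in W_k\}$ adds $\pm f(e)G(e)z(e)\nu+O(\|\nu\|^2)$ at each finite endpoint, with the signs in \eqref{eq:D}.
Hence $\EE[G(u)1(u\in W_k)]=\pi_kD_k\nu+O(\|\nu\|^2)$.
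Divide by the probability in (i).
\end{proof}

\subsection{Balance of the windows}

The next lemma shows that each set $N_k$ behaves like a random subsample, although it depends on the pilot.
Put $\zeta=\sum_{i=1}^nh_i\nu_i$, and note that $\|\zeta\|\le\sqrt t$ on $\cA$.

\begin{lem}
\label{lem:bal}
Under Assumptions~\ref{A} and~\ref{C}, the following bounds hold for all $k$ with probability at least $1-Ce^{-2t}$ given $\cA$:
\begin{equation}
\label{eq:bal}
\begin{aligned}
|n_k/n-\pi_k|&\le C\sqrt{t/n}, &\qquad \Big|\sum_{i\in N_k}h_i\Big|&\le C\sqrt t,\\
\Big|\sum_{i\in N_k}h_i^2-\pi_k\Big|&\le C\ell\sqrt t, & \Big\|\sum_{i\in N_k}h_i\nu_i-\pi_k\zeta\Big\|&\le C\ell t.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
On $\cA$ we have $\sum_ih_i=0$, $\|h\|=1$ and $\|h\|_\infty\le2\ell$.
After replacing $1/n$ by $2/n$ in Assumption~\ref{C}(iii), we may assume that every member of $\cN$ is a value taken by $(\nu,h)$ on $\cA$.
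Fix a member $(\nu^\circ,h^\circ)$, and put
\[
u_i^\circ=\nu_{i1}^\circ+(1+\nu_{i2}^\circ)\varepsilon_i,\qquad\xi_i=1(u_i^\circ\in W_k).
\]
Unconditionally, the $\xi_i$ are independent with means $\pi_k+O(\|\nu_i^\circ\|)$.
For deterministic weights $\gamma\in\RR^n$, the Cauchy--Schwarz and Hoeffding inequalities give
\[
\Big|\sum_i\gamma_i(\xi_i-\pi_k)\Big|\le C\|\gamma\|\sqrt t
\]
except with probability $2e^{-4t}$.
We apply this with $\gamma_i$ equal to $1$, $h_i^\circ$, $(h_i^\circ)^2$ and each coordinate of $h_i^\circ\nu_i^\circ$.
The Euclidean norms of these weights are at most $\sqrt n$, $1$, $2\ell$ and $2\ell\sqrt t$.
Their maximum norms are at most $1$, $2\ell$, $4\ell^2$ and $\ell$.

Now suppose that $(\nu,h)$ is within $2/n$ of this member and that $1(k_i=k)\ne\xi_i$.
Then a finite endpoint of $W_k$ lies between $u_i$ and $u_i^\circ$.
This forces $|\varepsilon_i|\le C$, and hence $u_i^\circ$ is within $C/n$ of that endpoint.
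By Lemma~\ref{lem:mom}(iv), the number $M$ of indices with this last property is a sum of independent indicators with bounded total mean.
So $\EE e^M\le C$, and $M\le4t$ except with probability $Ce^{-4t}$.

Take a union bound over $\cN$ and $k$.
Outside an event of probability $Ce^{-3t}$, on $\cA$ we have
\[
\Big|\sum_i\gamma_i\{1(k_i=k)-\pi_k\}\Big|\le C\big(\|\gamma\|\sqrt t+\|\gamma\|_\infty t\big)
\]
for the four kinds of weights attached to a nearby member.
Replacing $(\nu^\circ,h^\circ)$ by $(\nu,h)$ in the weights changes the four sums by at most $0$, $2$, $Cn^{-1/2}$ and $C\sqrt{t/n}$.
Since $n^{-1/2}\le\ell$ and $\ell t\le1$, we obtain \eqref{eq:bal}.
Finally, divide the exceptional probability by $\PP(\cA)\ge e^{-t}$.
\end{proof}

\subsection{Accuracy of sparse fits}

Let
\[
\Psi(x)=\EE[\rho_\tau(\varepsilon-x)-\rho_\tau(\varepsilon)]=\int_0^x\{F(u)-\tau\}\,du.
\]
By Assumption~\ref{A}, $\Psi(x)\le Cx^2$ for all $x$, and $\Psi(x)\ge f(0)x^2/4$ near zero.
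Call a vector \emph{sparse} if it has at most $s+q$ nonzero entries.
For sparse $\delta$ and $t\ge(s+q)\log(pn)$, Assumption~\ref{D} gives
\begin{equation}
\label{eq:sup}
\|X\delta\|_\infty\le B\sqrt{s+q}\,\|\delta\|\le C\sqrt{t/n}\,\|X_T\delta\|.
\end{equation}

\begin{lem}
\label{lem:acc}
Let Assumptions~\ref{A} and~\ref{D} hold, and let $t\ge(s+q)\log(pn)$.
There is a constant $A$ such that the following holds with probability at least $1-Ce^{-4t}$.
For all allowed subsamples $T$ and all allowed penalties, every level-$\tau$ fit $b$ with at most $q$ nonzero entries satisfies $\|X_T(b-\beta)\|\le A\sqrt t$.
In the location--scale model, the same holds at level $\tau'$ with $\beta'$.
\end{lem}

\begin{proof}
Put $R=A\sqrt t$ and
\[
Z(\delta)=\sum_{i\in T}\{\rho_\tau(\sigma_i\varepsilon_i-x_i^\top\delta)-\rho_\tau(\sigma_i\varepsilon_i)\}.
\]
Consider the sparse vectors $\delta$ with $\|X_T\delta\|=R$.
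By \eqref{eq:sup}, $\|X\delta\|_\infty\le CAt/\sqrt n$, which is small.
So
\[
\EE Z(\delta)=\sum_{i\in T}\sigma_i\Psi(x_i^\top\delta/\sigma_i)\ge cR^2,
\]
where $c>0$ does not depend on $A$.
The $i$-th summand of $Z(\delta)$ ranges over an interval of length $|x_i^\top\delta|$.
By Hoeffding's inequality, $Z(\delta)\ge cR^2-R\sqrt{3t}$ except with probability $e^{-6t}$.

These vectors have an $n^{-1/2}$-net, in the distance $\|X_T\cdot\|$, of size at most $\{p(1+2R\sqrt n)\}^{s+q}\le e^{2t}$.
Passing to the nearest point of the net changes $Z$ by at most $1$.
So, except with probability $e^{-4t}$, the bound $Z(\delta)\ge cR^2-R\sqrt{3t}-1$ holds for all of them.
For any allowed penalty,
\[
\pen(\beta)-\pen(\beta+\delta)\le B\sqrt{n\log(pn)}\,\sqrt s\,\|\delta\|\le CR\sqrt t.
\]
If $A$ is large enough, the objective is thus strictly larger at $\beta+\delta$ than at $\beta$.
By convexity along rays from $\beta$, no minimizer $b$ with $b-\beta$ sparse can have $\|X_T(b-\beta)\|\ge R$.
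The argument at level $\tau'$ is the same, with $\varepsilon-1$ in place of $\varepsilon$.
A union bound over the subsamples and levels completes the proof.
\end{proof}

\section{Proofs for results in Section~\ref{sec:theory}}

\subsection{Proof of Theorem~\ref{thm:main}}

The quantities $\nu$, $h$ and $N_k$ are constant on cells.
By Lemma~\ref{lem:bal}, it is enough to prove the bounds conditionally on $\cD$, at a cell in $\cA$ that satisfies \eqref{eq:bal}.
We fix such a cell.
By Proposition~\ref{prop:product}, the $u_i$ with $k_i\ne0$ are now independent.
For $i\in N_k$, the law of $u_i$ is that of $\nu_{i1}+(1+\nu_{i2})\varepsilon$ given that it falls in $W_k$.
So Lemma~\ref{lem:mom} applies to each of them.

\medskip\noindent\emph{Step 1: the target.}
Put $c_k=V_k^{-1}D_kJ^{-1}e_1$, and let $\widehat c_k$ be its estimate.
By the definition of $J$,
\begin{equation}
\label{eq:ck}
\sum_k\pi_kc_k^\top D_k=e_1^\top,\qquad\sum_k\pi_kc_k^\top V_kc_k=v.
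\end{equation}
The first coordinate of $\zeta$ satisfies $H\zeta_1=\eta^\top(\mu-\hmu)-\bar\nu\,\eta^\top\hsig$.
Also $\eta_i(\sigma_i-\hsig_i)=\eta_i\hsig_i\nu_{i2}$.
Therefore
\begin{equation}
\label{eq:dec}
\frac{\widehat\theta-\theta_n}{H}=\sum_k\widehat c_k^\top S_k-\zeta_1+\frac{\bar\nu}{H}\sum_{i=1}^n\eta_i\hsig_i\nu_{i2}.
\end{equation}
The last term is at most $\sqrt{t/n}\cdot\ell\sqrt{nt}=\ell t$ in absolute value.

\medskip\noindent\emph{Step 2: normal approximation with known coefficients.}
Let $\bar h_k$ be the average of $h_i$ over $N_k$.
By \eqref{eq:bal}, $\bar h_k=O(\sqrt t/n)$.
We can write
\[
S_k=\sum_{i\in N_k}(h_i-\bar h_k)\,g_k(u_i).
\]
These weights sum to zero and are $O(\ell)$.
By Lemma~\ref{lem:mom}(iii) and \eqref{eq:bal},
\[
\EE S_k=D_k\sum_{i\in N_k}(h_i-\bar h_k)\nu_i+O(\ell t)=\pi_kD_k\zeta+O(\ell t),
\]
where we used $|\bar h_k|\sum_i\|\nu_i\|=O(t/\sqrt n)$.
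Hence $U=\sum_kc_k^\top S_k$ has mean $\zeta_1+O(\ell t)$, by \eqref{eq:ck}.
By Lemma~\ref{lem:mom}(ii), \eqref{eq:bal} and \eqref{eq:ck}, its variance is
\[
\sum_k\sum_{i\in N_k}(h_i-\bar h_k)^2\{c_k^\top V_kc_k+O(\|\nu_i\|)\}=v+O(\ell\sqrt t).
\]
The summands of $U$ are independent and bounded by $C\ell$.
The Berry--Esseen theorem gives
\begin{equation}
\label{eq:BE}
\sup_x\big|\PP\{(U-\zeta_1)/\sqrt v\le x\}-\Phi(x)\big|\le C\ell t.
\end{equation}
Since $\|\zeta\|\le\sqrt t$ and $t\ge\log n$, Hoeffding's inequality also gives $\|S_k\|\le C\sqrt t$ except with probability $C/n$.

\medskip\noindent\emph{Step 3: the estimated coefficients.}
Put $\epsilon_n=\sqrt{t/n}+n^{-1/3}\sqrt{\log n}$.
The average of $\|\nu_i\|$ over $N_k$ is $O(\sqrt{t/n})$.
By Lemma~\ref{lem:mom}(ii) and Hoeffding's inequality, the sample moments of $g_k$, $g_kg_k^\top$ and $g_k'z$ are within $C\sqrt{t/n}$ of their values under $\EE_k$, except with probability $C/n$.

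By Lemma~\ref{lem:mom}(iv), the estimate of $f(e)/\pi_k$ has bias $O(n^{-1/3}+\sqrt{t/n})$.
The count that defines it has mean $O(n^{2/3})$.
By Bernstein's inequality, this count is within $Cn^{1/3}\sqrt{\log n}$ of its mean except with probability $C/n$.
So the error of the estimate is $O(\epsilon_n)$.
Assumption~\ref{B} now gives
\[
\|\widehat c_k-c_k\|+|\widehat v-v|\le C\epsilon_n
\]
except with probability $C/n$.
This proves the assertion about $\widehat v$.

Combine this bound with \eqref{eq:dec} and the bound on $S_k$.
Except with probability $C/n$,
\[
\Big|\operatorname{Pivot}(\theta_n)-\frac{U-\zeta_1}{\sqrt v}\Big|\le C(\ell t+\epsilon_n\sqrt t)\le C\Delta_n.
\]
The theorem follows from \eqref{eq:BE}, because $\Phi$ is Lipschitz.\qed

\subsection{Proof of Theorem~\ref{thm:sparse}}

Let $\cA'$ be the part of $\cA$ on which all fits, including those of the pilot, satisfy the bound of Lemma~\ref{lem:acc}.
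Then $\PP(\cA'\mid\cA)\ge1-Ce^{-3t}$, so it is enough to condition on $\cA'$.

\medskip\noindent\emph{Step 1: Assumption~\ref{C} holds for $\cA'$, with $Ct$ in place of $t$.}
On $\cA'$, \eqref{eq:sup} shows that all fitted values are within $Ct/\sqrt n$ of the true quantiles.
Since $w>0$ is fixed, all fits of the procedure lie in the band.
By Proposition~\ref{prop:cell} and its proof, the pilot fits and the whole run are constant on the cell.
They determine $\cA'$, so $\cA'\in\cD$.

Let $d=\hmu-\mu$ and $d'=(\hmu+\hsig)-(\mu+\sigma)$.
Then $\nu_{i1}=-d_i/\hsig_i$ and $\nu_{i2}=(d_i-d_i')/\hsig_i$, where $\hsig_i=\sigma_i+d_i'-d_i\ge1/(2B)$.
Hence $\|\nu\|^2\le Ct$ and $\max_i\|\nu_i\|\le c_0$.
Also, $\nu_i$ is a Lipschitz function of $(d_i,d_i')$.

Each of $d$ and $d'$ lies in a union of at most $p^{s+q}$ balls of radius $A\sqrt t$ and dimension at most $s+q$.
By \eqref{eq:eta}, $\widehat\Sigma\eta$ lies in the span of $X_E$.
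So $h$ lies in the unit sphere of a fixed subspace of dimension at most $q$.
Taking $n^{-2}$-nets of these three sets gives a set $\cN$ with $\log|\cN|\le C(s+q)\log(pn)\le Ct$.
Thus Theorem~\ref{thm:main} applies.

\medskip\noindent\emph{Step 2: the two targets agree.}
It remains to prove that $|b^{j\cdot E}-\eta^\top\mu|\le C\ell tH$ on $\cA'$.
The vector $b^E$ minimizes
\[
\mathcal R(b)=\sum_i\sigma_i\Psi\{(x_{i,E}^\top b-\mu_i)/\sigma_i\}.
\]
By condition (ii) of the theorem, some $b$ has $\|X_Eb-\mu\|\le A\sqrt t$.
Hence $\mathcal R(b^E)\le Ct$.

Put $r_i=(x_{i,E}^\top b^E-\mu_i)/\sigma_i$.
We claim that $\|r\|^2\le Ct$.
Write $X_Eb^E-\mu=X\delta$ with $\delta$ sparse.
If $\|X\delta\|>A'\sqrt t$, scale $\delta$ down until $\|X\delta\|=A'\sqrt t$.
By convexity, this does not increase $\sum_i\sigma_i\Psi(x_i^\top\delta/\sigma_i)$.
By \eqref{eq:sup} and the lower bound on $\Psi$, the sum is then at least $c(A')^2t$.
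For a large constant $A'$ this contradicts $\mathcal R(b^E)\le Ct$, and the claim follows.

By \eqref{eq:sup}, all $r_i$ lie in the neighborhood of zero where $f$ is Lipschitz.
The first-order condition for $b^E$ is $\sum_ix_{i,E}\{F(r_i)-\tau\}=0$.
Since $\widehat\Sigma\eta$ lies in the span of $X_E$,
\[
0=\sum_i\eta_i\hsig_i\{F(r_i)-\tau\}=f(0)\sum_i\eta_i\hsig_ir_i+O(\ell Ht).
\]
Finally, $\eta^\top X_E=e_j^\top$, and so
\[
b^{j\cdot E}-\eta^\top\mu=\sum_i\eta_i\sigma_ir_i=\sum_i\eta_i\hsig_i(1+\nu_{i2})r_i=O(\ell Ht).\qquad\square
\]

\subsection{Proof of Theorem~\ref{thm:lower}}

\emph{Step 1: the limit experiment.}
Let $\phi$ be the score of the family, and let $\psi$ be the scaled quantile score in \eqref{eq:sign}.
We have $\PP\{\varepsilon+\beta a(\varepsilon)<0\}=\tau-f(0)\beta+o(\beta)$.
Differentiability in quadratic mean then gives $\EE[\phi(\varepsilon)1(\varepsilon<0)]=-f(0)$.
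Hence $\EE[\phi\psi]=\EE[\psi^2]=\kappa$.
Put $I_0=I_a-\kappa=\EE(\phi-\psi)^2$, and define
\[
S_n=\frac1{\sqrt n}\sum_ix_i\psi(y_i),\qquad T_n=\frac1{\sqrt n}\sum_ix_i(\phi-\psi)(y_i).
\]
We have $\widehat\beta>0$ exactly when the objective has a negative right derivative at zero.
Almost surely, this is the event $\{S_n>c\}$, where $c=\lambda f(0)/\{\tau(1-\tau)\}\ge0$.

Under $\beta=0$, the pair $(S_n,T_n)$ converges to independent variables $S\sim N(0,\kappa)$ and $T\sim N(0,I_0)$.
Apply local asymptotic normality \citep[Theorem~7.2]{vdV} to each group of equal $x_i$.
Under $\beta=0$, the log-likelihood ratio of $\beta=\vartheta/\sqrt n$ to $\beta=0$ is
\[
\vartheta(S_n+T_n)-\vartheta^2I_a/2+o_p(1).
\]
Let $Y_n$ be $\sqrt n$ times the midpoint of $\operatorname{CI}_n$, with $Y_n=0$ if the interval is empty or unbounded.
Along a subsequence, the law of $(Y_n,S_n,T_n)$ under $\beta=0$ converges to a law $Q_0$ on $[-\infty,\infty]\times\RR^2$.
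By Le Cam's third lemma \citep[Theorem~6.6]{vdV}, its law under $\beta=\vartheta/\sqrt n$ converges along the same subsequence to $Q_\vartheta$, where
\[
dQ_\vartheta/dQ_0=\exp\{\vartheta(S+T)-\vartheta^2I_a/2\}.
\]
Under $Q_\vartheta$, the variables $S\sim N(\kappa\vartheta,\kappa)$ and $T\sim N(I_0\vartheta,I_0)$ are independent.
The law of $Y$ given $(S,T)$ does not depend on $\vartheta$.
The set $\{|Y-\vartheta|\le L/2,\ S\ge c\}$ is closed, so \eqref{eq:demand} implies
\begin{equation}
\label{eq:lim}
Q_\vartheta\big(|Y-\vartheta|\le L/2\ \big|\ S>c\big)\ge1-\alpha\qquad\text{for every }\vartheta.
\end{equation}

\medskip\noindent\emph{Step 2: rare selection exhausts the signs.}
Let $G_\vartheta$ be the law of $S-c$ given $S>c$.
Fix $M>0$, and write $\vartheta=-r+b$ with $|b|\le M$.
The density of $G_{-r}$ on $(0,\infty)$ is proportional to $\exp\{-(r+c/\kappa)x-x^2/(2\kappa)\}$.
So $G_{-r}$ is stochastically smaller than the exponential law with rate $r$.
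The density of $G_{-r+b}$ with respect to $G_{-r}$ is proportional to $e^{bx}$.
Hence the total variation distance between these two laws tends to zero as $r\to\infty$, uniformly over $|b|\le M$.

In \eqref{eq:lim}, we may therefore replace $S-c$ by an independent draw from $G_{-r}$, at a cost that vanishes as $r\to\infty$.
Then $Y+r$ is a randomized estimator of $b$ based only on $T+I_0r\sim N(I_0b,I_0)$.
It is within $L/2$ of $b$ with probability at least $1-\alpha-o(1)$, for all $|b|\le M$.

\medskip\noindent\emph{Step 3: averaging.}
Average this probability over $b$ uniform on $[-M,M]$.
If $I_0=0$, the law of the estimator does not depend on $b$, and the average is at most $L/(2M)$.
This is a contradiction for large $M$.
So $I_0>0$, and the observation is equivalent to $x\sim N(b,1/I_0)$.

For each $x$, the integral of the likelihood over an interval of values $b$ of length $L$ is at most $2\Phi(L\sqrt{I_0}/2)-1$.
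The observations with $|x|>M$ contribute at most $C/(M\sqrt{I_0})$ to the average.
Letting $r\to\infty$ and then $M\to\infty$ gives
\[
1-\alpha\le2\Phi(L\sqrt{I_0}/2)-1,
\]
which is the claimed bound.\qed

\subsection{Proof of Corollary~\ref{cor:need}}

For (i), location and location--scale families with finite Fisher information are differentiable in quadratic mean, and their information is given by \eqref{eq:Ia}.
Theorem~\ref{thm:lower} gives the lower bound and the assertion for $I_*=0$.

For the upper bound, take unpenalized pilot fits on the two columns $1$ and $x$.
Take $\eta=x/n$ and $t$ of order $\log n$.
Apply Lemma~\ref{lem:acc} to this design and to the one-column design of $\widehat\beta$.
As in Step~1 of the proof of Theorem~\ref{thm:sparse}, Assumption~\ref{C} then holds for $\{\widehat\beta>0\}$, after removing a part of vanishing probability.
Here $\sqrt nH\to1$, $\ell=O(n^{-1/2})$ and $\eta^\top\sigma=O(n^{-1/2})$.
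So $\theta_n=\beta+o(n^{-1/2})$.
By Theorem~\ref{thm:main}, \eqref{eq:demand} holds for every $L>2z_{\alpha/2}\sqrt v$.
Now apply Proposition~\ref{prop:info}.

For (ii), let $G$ be smooth with compact support in $(0,1)$ and $G(\tau)=f(0)$.
Put $a=G(F)/f$.
Then $a$ is smooth with compact support, and $a(0)=1$.
For small $\beta$, the density of $\varepsilon+\beta a(\varepsilon)$ is smooth in $\beta$ and differs from $f$ only on a fixed compact set.
So the family is differentiable in quadratic mean, with score $-G'(F)$ and $I_a=\int_0^1(G')^2$.
Let $G$ approach, in the Sobolev norm, the piecewise linear function
\[
u\mapsto f(0)\min\{u/\tau,\,(1-u)/(1-\tau)\}.
\]
Then $I_a\to\kappa$, and the lower bound in Theorem~\ref{thm:lower} tends to infinity.\qed

\end{document}
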